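\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{warn}[thm]{Warning}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BP}{\mathrm{BP}}

\title{Surviving Classes are Generated by the 1-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

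\begin{document}
\maketitle

\begin{abstract}
For a multiplicative spectral sequence with Koszul $E_1$ page, a theorem of Aitken generates the classes of $E_2$ that survive to $E_r$ from those of degree $s<r$, using matric Massey products. We lower the bound to $s=1$, which is optimal, for every $r$ including $r=\infty$. For connective spectral sequences, generation holds however the indeterminacies are resolved. We also determine the indecomposables with no Koszul hypothesis. It follows that the synthetic sphere, and its quotient by $\tau^k$ for each $k\geq 2$, is generated by $\tau$ and the classes of Hopf invariant one. Without connectivity, we show that the sharp bound for generation independent of choices is $s\leq 3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Computations with the Adams spectral sequence lean heavily on its multiplicative structure \cite{iwx}. Once a class has been written as a product, or as one of May's matric Massey products \cite{may}, it can often be followed through the spectral sequence by means of its factors and the theorems of Moss \cite{moss}. It is therefore useful to know how few classes are needed to build all the others.

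Two classical theorems answer this question at the two ends of the spectral sequence. By Gugenheim and May \cite{gm}, the line $s=1$ generates the $E_2$ page under matric Massey products. By Cohen \cite{cohen}, the maps detected on that line generate the stable stems under matric Toda brackets. (See \cite{bbs} for an unstable analogue.)

Aitken \cite{aitken} took up the pages in between. Let $E_{2,r}\subseteq E_2$ consist of the classes on which $d_2,\dots,d_{r-1}$ vanish. His main theorem \cite[Theorem 6.1]{aitken} concerns multiplicative spectral sequences over a field with Koszul $E_1$ page. It states that for finite $r$, the classes of degree $0<s<r$ generate $E_{2,r}$. We know of no later improvement. This bound grows with $r$ and says nothing in the limit, although both classical theorems need only $s=1$.

In this paper we show that $s=1$ suffices throughout. Like Aitken, we work in a deformation. The spectral sequence comes from a filtered ring $U$, with an element $\tau$ such that $\pi(U/\tau)=E_2$, and $E_{2,r}$ is the image of $\pi(U/\tau^{r-1})$. Toda brackets in $U/\tau^{r-1}$ reduce to Massey products in $E_2$ whose entries and values survive to $E_r$. A differential $d_2x=y$ makes $x$ a nullhomotopy of $\tau$ times a lift of $y$, so $x$ can occur in a defining system without being an entry. This is how a class such as $h_4^2$ can be built without using $h_4$ as a generator.

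Indeterminacy makes the word ``generated'' weaker than it sounds, since even a bracket of zeros can be large (Warning \ref{loose}). We therefore aim for more. A set \emph{strongly generates} if it still generates when we are handed just one value, not of our choosing, from each nonempty bracket.

The hypotheses below are defined in Section \ref{filsec}. After completion and d\'ecalage, a filtered differential graded algebra is connective and Koszul whenever its $E_1$ page is Koszul with generators in positive internal degree. The filtered ring giving the Adams spectral sequence for the sphere is connective, Koszul, and of finite type.

\begin{thmA}
Let $U$ be a connective Koszul filtered ring and let $2\leq r\leq\infty$. If $r=\infty$, assume that $U$ is of finite type. Then:
\begin{itemize}
\item Each element of $E_{2,r}^{s,*}$ with $s\geq2$ lies in a bracket $\langle V_1,\dots,V_{\ell-1},W\rangle$, where the $V_i$ have entries in $E_{2,r}^{1,*}$, the column $W$ has entries in $E_{2,r}^{s-1,*}$, and the whole defining system lifts to $U/\tau^{r-1}$.
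\item The part of $\pi(U/\tau^{r-1})$ with $s\geq1$ is strongly generated by its elements of degree $s=1$.
\end{itemize}
\end{thmA}

The second theorem drops the Koszul hypothesis, and does not require $E_2$ to be an algebra over a field. It says that passing from $E_2$ to a later stage creates no indecomposable except $\tau$. Write $Q$ for the augmentation ideal modulo all brackets.

\begin{thmB}
Let $U$ be any filtered ring with an augmentation to $R[\tau]$, and let $3\leq r\leq\infty$. There is an exact sequence
\[
0\to R\{\tau\}\to Q(U/\tau^{r-1})\to Q(U/\tau),
\]
and the image of the last map consists of the indecomposables represented in $E_{2,r}$. Moreover:
\begin{itemize}
\item If $U$ is Koszul, then $Q(U/\tau^{r-1})\cong R\{\tau\}\oplus E_{2,r}^{1,*}$.
\item If $U$ is connective, then any set spanning $Q(U/\tau^{r-1})$ strongly generates the augmentation ideal topologically.
\end{itemize}
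\end{thmB}

The first bullet replaces $s<r$ by $s=1$ under the derived Koszul condition of \cite[Theorem 6.17]{aitken}, with no connectivity or finiteness assumption. It also shows that every nonzero surviving class of degree $1$ is indecomposable. For the sphere at the prime $2$, the same five generators $\tau,h_0,h_1,h_2,h_3$ work for all $3\leq r\leq\infty$. Corollary \ref{sphere} gives this together with the odd-primary and Adams--Novikov versions. The case $r=\infty$ is a filtered refinement of Cohen's theorem.

One would like to remove connectivity from the statements about indeterminacy as well. This is impossible for $s=1$: we give a free $E_1$ page for which $E_{2,r}$ vanishes in degrees $1$ and $2$, but not in degree $3$, for all $r\geq3$. There is nevertheless a bound independent of $r$. To state it, we express independence of choices by means of subrings.

\begin{thmC}
Let $U$ be a Koszul filtered ring and let $3\leq r\leq\infty$. Let $B\to U/\tau^{r-1}$ be a ring map that is injective on homotopy, and surjective in degrees $s\leq3$. Then $\pi B$ maps onto $E_{2,r}$, and for finite $r$ the map is an equivalence. Under the hypotheses of Theorem A, the number $3$ can be replaced by $1$. In general it cannot be replaced by $2$, for any $r$ or over any field.
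\end{thmC}

For example, if $U$ is a Koszul filtered differential graded algebra and $r$ is finite, then \emph{every} minimal $A_\infty$ model of $U/\tau^{r-1}$ is generated in degrees $s\leq3$: take $B$ to be the subalgebra that those degrees generate. Compare Keller's statement for Ext algebras \cite{keller}. We do not know whether the degrees $s\leq 3$ also strongly generate in the nonconnective case.

\subsection{Roadmap}
Section \ref{filsec} reviews filtered rings and our two sources of examples. In Section \ref{brasec} we define brackets, identify the indecomposables, and show that for connective rings they control strong generation. Theorems A and B and the applications to the sphere are proved in Section \ref{gensec}. Theorem C is proved in Section \ref{nonsec}. None of the proofs uses the generation theorems of \cite{aitken}.

\subsection{Notation and Conventions}
We work in the stable $\infty$-category of $\ZZ$-graded spectra $X=(X(t))_t$. A ring is an $E_1$-algebra there, and modules are right modules. We set
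\[
\pi_{n,s}X=\pi_nX(n+s),
\]
and call $n$ the \emph{stem}, $s$ the \emph{degree}, and $t=n+s$ the \emph{internal degree}. The whole bigraded group is $\pi X$. Elements and subgroups are homogeneous, and we say that $X$ lies in a range of stems or degrees if $\pi X$ does. The shift $\Sigma^{n,s}$ adds $(n,s)$ to bidegrees, so the categorical suspension is $\Sigma=\Sigma^{1,-1}$. A \emph{map of degree $s$} from $X$ to $Y$ is a map $\Sigma^{n,s}X\to Y$ for some $n$. A free module is a sum of shifts of the ring, with a chosen basis.

We fix a field $R$, viewed as a ring in bidegree $(0,0)$, and allow two settings. In the first, all rings and ring maps are $R$-linear, and we put $\Lambda=R$. In the second, $R=\FF_p$, no linearity is assumed, and we put $\Lambda=\ZZ$.

\section{Filtered rings and their spectral sequences}\label{filsec}

This section fixes our hypotheses and checks them in examples. The constructions are standard.

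\subsection{The rings $U_k$}
A filtered spectrum $\cdots\to X(t+1)\to X(t)\to\cdots$ is the same as a graded module over $\mathbb S[\tau]$, where $\tau$ has bidegree $(0,-1)$ and acts by the structure maps. The cofibers $C\tau^k$ form a tower of commutative algebras in this category. See \cite[Section 3]{lurie} and \cite[Section 2]{aitken}.

By a \emph{filtered ring} we mean an $E_1$-algebra $U$ in filtered spectra, together with an augmentation $U\to R[\tau]$. Put $U_k=U\otimes C\tau^k=U/\tau^k$ for $k\geq1$, and $U_\infty=U$. We number the pages of the spectral sequence so that $E_2^{s,t}=\pi_{t-s,s}U_1$. For finite $k$ we then have
\[
E_{2,k+1}=\im(\pi U_k\to\pi U_1),
\]
and for $k=\infty$ we take this as the definition. A filtered spectrum $X$ is \emph{complete} if $\lim_tX(t)=0$. When $U$ is complete, the Mittag-Leffler condition shows that $E_{2,\infty}$ contains all permanent cycles in any stem where the groups $E_2^{s,t}$ have finite length over $\Lambda$.

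Each $U_k$ is augmented to $R$ through $R[\tau]/\tau^k$. Let $J_k$ be the fiber of $U_k\to R[\tau]/\tau^k$. This map is onto on homotopy, so $\pi J_k$ is an ideal of $\pi U_k$, and it contains all elements of degree $s\geq1$. Since $J_k\otimes_{U_k}U_1\simeq J_1$, we have
\begin{equation}\label{basechange}
J_k\otimes_{U_k}R\simeq J_1\otimes_{U_1}R.
\end{equation}

\begin{defn}
A filtered ring $U$ is:
\begin{itemize}
\item \emph{connective} if it is complete and $U_1$ lies in stems $n\geq0$;
\item \emph{Koszul} if $J_1$ lies in degrees $s\geq1$ and $R\otimes_{U_1}R$ lies in degree $0$;
\item \emph{of finite type} if $\pi(R\otimes_{U_1}R)$ is finite-dimensional in each stem.
\end{itemize}
\end{defn}

The condition on $R\otimes_{U_1}R$ is Aitken's derived Koszul condition \cite[Definition 6.16]{aitken}. For differential graded algebras it is also called the $K(\pi,1)$ condition \cite{pos}. By the split cofiber sequence $R\to R\otimes_{U_1}R\to\Sigma J_1\otimes_{U_1}R$, it says that \eqref{basechange} lies in degree $1$. Completing $U$ does not change $U_k$ for finite $k$.

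\begin{obs}\label{nak}
If $X$ is complete and $\tau$ acts surjectively on $\pi_{n,*}X$, then $\pi_{n,*}X=0$. If $U$ is connective, then every $U_k$ lies in stems $n\geq0$, and $\pi_{0,*}U_1=(\pi_{0,*}U_k)/\tau$.
\end{obs}
\begin{proof}
The zero group $\pi_n\lim X(t)$ surjects onto $\lim\pi_nX(t)$, which surjects onto each term. Taking $X=U$ and $n<0$ shows that $U$ lies in stems $n\geq0$. The rest follows from the cofiber sequences defining the $U_k$.
\end{proof}

\subsection{Example: filtered differential graded algebras}\label{dgasec}
Let $C=F^0\supseteq F^1\supseteq\cdots$ be a filtered differential graded $R$-algebra, with $E_1^{s,t}=H_{t-s}(F^s/F^{s+1})$ and $E_1^{0,*}=R$. Replacing $C$ by $R\oplus F^1$ makes it augmented without changing the spectral sequence. Its d\'ecalage
\[
U(t)_n=\{x\in F^{t-n}C_n : dx\in F^{t-n+1}C_{n-1}\}
\]
is a filtered ring. Sending $x$ to its class in $E_1$ gives a multiplicative quasi-isomorphism $U_1\to(E_1,d_1)$, which identifies the two spectral sequences from $E_2$ on \cite[1.3.4]{deligne}.

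Recall that the algebra $E_1$ is Koszul if $\Tor^{E_1}_j(R,R)$ is concentrated in $s=j$ for each $j$.

\begin{lem}\label{koszul}
Suppose that $U$ is complete and that $U_1$ is a differential graded $R$-algebra whose underlying algebra $E_1$ is Koszul, with generators in internal degrees $t>0$. Then $U$ is connective and Koszul. It is of finite type if each $E_1^{1,t}$ is finite-dimensional.
\end{lem}
\begin{proof}
The algebra $E_1$ is concentrated in $0\leq s\leq t$, which gives connectivity. Filter the bar complex by the sum of the degrees $s$ of the letters. This filtration is finite in each internal degree. The associated graded has homology $\Tor^{E_1}(R,R)$, which has total degree $s-j=0$. Under the last hypothesis, the bar complex is finite-dimensional in each internal degree, and in total degree $0$ the internal degree is the stem.
\end{proof}

\begin{warn}
Some condition on internal degrees is needed here, and must also be understood in \cite[Theorem 6.1]{aitken}. The Chevalley--Eilenberg complex of $\mathfrak{sl}_2(\mathbb Q)$, placed in $t=0$, is an exterior algebra and hence Koszul as an algebra. Its reduced cohomology is spanned by one class of degree $3$, which is indecomposable by Theorem \ref{gmthm} and Lemma \ref{hur}.
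\end{warn}

\subsection{Example: Adams spectral sequences}\label{adamssec}
Let $E$ be $H\FF_p$ or $\BP$; the latter is an $E_4$-ring by \cite{bm}. Writing $\mathrm{Wh}_t$ for the $t$-connective cover, set
\[
U^E(t)=\Tot\,\mathrm{Wh}_t\bigl(E^{\otimes\bullet+1}\bigr).
\]
This is the filtered model of the completed $E$-synthetic sphere; see \cite{gikr}, \cite{pst}, and \cite[Appendix C]{bhs}. Its spectral sequence is the $E$-based Adams spectral sequence, and $U^E_1$ is the cobar complex of $(E_*,E_*E)$. Projection to cosimplicial degree zero, followed by $E\to H\FF_p$, gives the augmentation.

Both filtered rings are connective. For $E=H\FF_p$ the cobar complex is a free algebra, so Lemma \ref{koszul} shows that $U^E$ is Koszul and of finite type. For $E=\BP$ we have $E_2^{0,0}=\ZZ_{(p)}$, and $U^E$ is not Koszul.

\section{Matric Toda brackets and their indeterminacy}\label{brasec}

Throughout this section, $A$ is a ring with an augmentation $A\to R$. Its fiber is $I$, and $\mm=\pi I$ is the kernel of $\pi A\to R$. For a module $X$, put
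\[
H(X)=\pi(X\otimes_AR),\qquad N(X)=\ker\bigl(\pi X\to H(X)\bigr).
\]
Module maps preserve $N$, and $N(F)=\pi F\cdot\mm$ when $F$ is free.

\subsection{Towers and brackets}
We use Cohen's description of brackets by filtered objects \cite{cohen}; compare \cite[Section 5.2]{aitken}.

\begin{defn}
A \emph{tower} is a sequence of modules $A=X_0\to X_1\to\cdots$, possibly stopping at some height $h$, with cofiber sequences
\[
F_i\xrightarrow{\alpha_i}X_{i-1}\to X_i
\]
in which $F_i$ is free and $H(\alpha_i)=0$. It is \emph{finite} if it has finite height and each $F_i$ has finite rank. It is \emph{linear} if all basis elements of all $F_i$ have degree $1$. Its \emph{matrices} are
\[
V_1=\alpha_1\colon F_1\to A,\qquad V_i\colon F_i\to X_{i-1}\to\Sigma F_{i-1}\quad(i\geq2).
\]
\end{defn}

The matrices have entries in $\mm$, and the maps $H(X_{i-1})\to H(X_i)$ are injective. Put $P_i=\fib(A\to X_i)$, and write $f\colon P_i\to A$ for the natural map. There are cofiber sequences
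\[
P_{i-1}\to P_i\to F_i.
\]
A tower is thus the same as a sequence $0=P_0\to P_1\to\cdots$ over $A$ with free cofibers, such that $H(f)=0$ and each $H(P_{i-1})\to H(P_i)$ is injective. We use both descriptions.

\begin{defn}
Let $\ell\geq2$. Suppose given free modules $F_1,\dots,F_{\ell-1}$ of finite rank, matrices $V_1,\dots,V_{\ell-1}$ between them as above, and a column $V_\ell\in\pi F_{\ell-1}$. The \emph{bracket} $\langle V_1,\dots,V_\ell\rangle\subseteq\mm$ is the set of all $f(y)$, where $P_\bullet$ is a tower with the given matrices and $y\in N(P_{\ell-1})$ maps to $V_\ell$. The bracket is \emph{linear} if all basis elements of the $F_i$ have degree $1$.
\end{defn}

For $\ell=2$ the only value is the product $V_1V_2$. We allow $F_i=0$; such a layer can be replaced by one of rank one, attached by the zero map. Base change along a map of augmented rings carries towers to towers, and so carries brackets into brackets.

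\begin{obs}
If $A$ is an augmented differential graded algebra, these brackets are, up to sign conventions, the matric Massey products whose defining systems lie in the augmentation ideal.
\end{obs}
\begin{proof}
Form the cofibers as mapping cones. Then $X_{\ell-1}$ is a free graded module whose differential is given by a strictly upper triangular block matrix $(A_{ij})_{0\leq i<j<\ell}$, and $A_{i-1,i}$ represents $V_i$. Inductively, $H(\alpha_j)=0$ says that the entries of the $j$th block column have zero augmentation. A cycle representing $y\in N(P_{\ell-1})$ is a further such column $(A_{i\ell})_{0<i<\ell}$. The conditions that $d^2=0$ and that this column is a cycle read $dA_{ij}=\sum_{i<m<j}\pm A_{im}A_{mj}$, and $f(y)$ is the class of $\sum_m\pm A_{0m}A_{m\ell}$. These are the equations of \cite{may}.
\end{proof}

\subsection{Universal towers}
We now compute all brackets in a single tower. The main consequence, Proposition \ref{indet}, is a version of May's description of indeterminacy by shorter products \cite[Section 2]{may}.

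\begin{defn}
The \emph{universal tower} is obtained by taking $F_i$ to be free on the nonzero elements of $N(X_{i-1})$, with the tautological map $\alpha_i$. In this tower, put
\[
D_\ell=f\bigl(N(P_{\ell-1})\bigr).
\]
The \emph{universal linear tower} is defined in the same way using only elements of degree $1$, and gives subgroups $D^{\mathrm{lin}}_\ell$.
\end{defn}

Both sequences of subgroups increase with $\ell$, and $D_1=D_1^{\mathrm{lin}}=0$.

\begin{prop}\label{indet}
The group $D_\ell$ is the union of all $\ell$-fold brackets, and two values of the same $\ell$-fold bracket differ by an element of $D_{\ell-1}$. The same statements hold for linear brackets and the groups $D^{\mathrm{lin}}_\ell$.
\end{prop}

The proof requires three lemmas.

\begin{lem}\label{inj}
In the universal tower, $N(X_i)\to\pi\Sigma F_i$ is injective for $i\geq1$. In the universal linear tower it is injective in degree $1$.
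\end{lem}
\begin{proof}
An element of the kernel lifts to $\pi X_{i-1}$. The lift lies in $N(X_{i-1})$, because $H(X_{i-1})\to H(X_i)$ is injective. By construction it dies in $X_i$.
\end{proof}

\begin{lem}\label{compare}
Every tower $Y_\bullet$ maps to the universal tower $X_\bullet$ under $A$. If $Y_\bullet$ and $Y'_\bullet$ have the same free modules and matrices, the two maps can be chosen to induce the same maps on these free modules. The same holds for linear towers.
\end{lem}
\begin{proof}
Let $\beta_i\colon G_i\to Y_{i-1}$ be the attaching maps, and suppose that $g_{i-1}\colon Y_{i-1}\to X_{i-1}$ has been built. The map $g_{i-1}\beta_i$ sends basis elements into $N(X_{i-1})$, so it is homotopic to $\alpha_i\phi_i$ for some $\phi_i\colon G_i\to F_i$. Taking cofibers gives $g_i$.

Now suppose that $g'_{i-1}$ has also been built, with $\phi'_{i-1}=\phi_{i-1}$ if $i\geq 2$. We claim that $g_{i-1}\beta_i\simeq g'_{i-1}\beta'_i$, so that we may take $\phi_i'=\phi_i$. For $i=1$, both maps are $V_1$. For $i\geq2$, both send the basis into $N(X_{i-1})$, and both have composite $(\Sigma\phi_{i-1})V_i$ with the map to $\Sigma F_{i-1}$. Lemma \ref{inj} proves the claim. In the linear case all the basis elements involved have degree $1$, and the same argument applies.
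\end{proof}

\begin{lem}\label{finite}
Let $0=P_0\to\cdots\to P_h$ have free cofibers $F_i$, and let $Z$ be a finite cell module. Every map $Z\to P_h$ factors through $P'_h$ for some map of sequences $P'_\bullet\to P_\bullet$ with $P_0'=0$, whose cofibers $F_i'\subseteq F_i$ are spanned by finite subsets of the bases. Moreover:
\begin{enumerate}
\item If $P_\bullet$ is a tower, then so is $P'_\bullet$, and $H(P'_i)\to H(P_i)$ is injective.
\item If $A$ lies in stems $\geq0$ and the cells of $Z$ have stem $\leq n$, we may take the bases of the $F'_i$ to lie in stems $\leq n$.
\end{enumerate}
\end{lem}
\begin{proof}
Induct on $h$, the case $h=0$ being trivial. By compactness, $Z\to F_h$ factors through a finite subsum $F'_h$. The fiber $Z'$ of $Z\to F_h'$ is a finite cell module mapping to $P_{h-1}$, and this map factors through some $P'_{h-1}$. Let $P'_h$ be the pushout of $P'_{h-1}\leftarrow Z'\to Z$. It maps to $P_h$, and $P'_h/P'_{h-1}\simeq F'_h$.

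For (1), suppose that $H(P'_{i-1})$ injects into $H(P_{i-1})$. It then injects into $H(P_i)$, and hence into $H(P'_i)$. Thus $H(P'_{i-1})\to H(P'_i)\to H(F'_i)$ is short exact. Its outer terms inject into those of the corresponding sequence for $P_\bullet$, so its middle term does too.

For (2), every map from $Z$ to a free module on stems $>n$ is null, so those basis elements may be omitted from $F'_h$. The cells of $Z'$ then have stem $\leq n$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indet}]
Every $\ell$-fold bracket lies in $D_\ell$ by Lemma \ref{compare}. Conversely, an element of $N(P_{\ell-1})$ lifts to a finite tower $P'_\bullet$ by Lemma \ref{finite}, and the lift lies in $N(P'_{\ell-1})$ by part (1).

Given two values of one bracket, Lemma \ref{compare} represents them by elements $y,y'\in N(P_{\ell-1})$ of the universal tower with the same image in $F_{\ell-1}$. Then $y-y'$ lifts to $P_{\ell-2}$, and the lift lies in $N(P_{\ell-2})$ because $H(P_{\ell-2})\to H(P_{\ell-1})$ is injective. The linear case is identical.
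\end{proof}

\subsection{Identifying the indecomposables}
We call the elements of $D=\bigcup_\ell D_\ell$ \emph{decomposable}, and put $Q(A)=\mm/D$. This is an $R$-vector space, since $D_2=\mm^2$. The next theorem is the form, for augmented ring spectra, of Gugenheim and May's description of the kernel of the suspension \cite[Corollary 5.13]{gm}. Our proof needs no connectivity.

\begin{thm}\label{gmthm}
We have $D=N(I)$. In particular, $Q(A)$ embeds in $H(I)$.
\end{thm}
\begin{proof}
Let $X_\infty$ and $P_\infty$ be the colimits of the universal tower. All the maps in these sequences are injective on $H$, so $N$ commutes with both colimits. Hence $D=f(N(P_\infty))$ and $N(X_\infty)=0$.

It follows that $X_\infty\to X_\infty\otimes_AR$ identifies $\pi X_\infty$ with a subspace of $H(X_\infty)$. Since $R$ is a field, this subspace is the homotopy of an $R$-module summand $L$ of $X_\infty\otimes_AR$. Projecting onto $L$ gives an equivalence of $A$-modules $X_\infty\simeq L$.

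The image of $1\in\pi A$ in $L$ is nonzero, since $H(A)\to H(X_\infty)$ is injective. We may therefore write $L=R\oplus L'$ in such a way that $A\to L$ is the augmentation followed by the inclusion of $R$. Then $P_\infty\simeq I\oplus\Sigma^{-1}L'$, and $f$ is the projection to $I$ followed by $I\to A$. Thus $f(N(P_\infty))=N(I)$.
\end{proof}

We also record a Hurewicz theorem for the degree $s$.

\begin{lem}\label{hur}
If $\mm$ lies in degrees $s\geq1$ and a module $Z$ lies in degrees $s\geq s_0$, then $N(Z)$ lies in degrees $s>s_0$.
\end{lem}
\begin{proof}
The group $N(Z)$ is the image of $\pi(Z\otimes_AI)$, which we compute by the K\"unneth spectral sequence \cite[IV.4]{ekmm}. The algebra $\pi A$ is connected with respect to $s$, so the reduced bar resolution shows that $\Tor_j^{\pi A}(\pi Z,\mm)$ lies in degrees $\geq s_0+j+1$. It contributes after $j$ suspensions, which lower the degree by $j$.
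\end{proof}

\subsection{Strong generation}

\begin{warn}\label{loose}
Given a tower, insert a trivially attached layer at the start, at the end, and between each pair of layers. This shows that every decomposable lies in a bracket of zero matrices. So the smallest $\Lambda$-submodule that contains a set $G\subseteq\mm$ and \emph{all} values of brackets of its elements is $\Lambda G+D$. Generation in this usual, loose sense means exactly that $G$ spans $Q(A)$.

For the same reason, if arbitrary brackets in $E_2$ are allowed, then loose generation of the subset $E_{2,r}$ by its 1-line follows at once from the case $r=2$. The substance of \cite[Theorem 6.17]{aitken}, and of our theorems, is that the brackets are formed in the deformation.
\end{warn}

\begin{defn}
A $\Lambda$-submodule $S\subseteq\mm$ is \emph{saturated} if it contains at least one value of every nonempty bracket with entries in $S$. A set $G$ \emph{strongly generates} a subset $T\subseteq\mm$ if every saturated $S$ containing $G$ contains $T$. It does so \emph{topologically} if this holds for those saturated $S$ that satisfy $S=\bigcap_j(S+\mm^j)$.
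\end{defn}

A saturated submodule is closed under products. Brackets of zero matrices impose no condition on it, since they contain $0$.

\begin{thm}\label{strong}
Suppose that $A$ lies in stems $n\geq0$. A set $G\subseteq\mm$ strongly generates $\mm$ topologically if and only if it spans $Q(A)$.
\end{thm}

The main step is to lower the stems of the entries without lengthening the bracket.

\begin{lem}\label{lower}
Suppose that $A$ lies in stems $\geq0$. Let $u\in D_\ell$ have stem $n$, where $\ell\geq3$. Then $u$ is congruent modulo $\mm^2$ to a value of an $\ell$-fold bracket whose entries have stem $<n$.
\end{lem}
\begin{proof}
By Lemma \ref{inj} and induction, the $i$th free module of the universal tower has its basis in stems $\geq i-1$. By Lemma \ref{finite}, we can therefore write $u=f(y)$ with $y\in N(P_{\ell-1})$, for a finite tower $P_\bullet$ in which the basis of $F_i$ lies in stems between $i-1$ and $n$. The entries of $V_2,\dots,V_{\ell-1}$ have stem $<n$. So do those of $V_\ell$, since $\ell-1\geq2$. It remains to remove the summand $F''\subseteq F_1$ spanned by the basis elements of stem $n$.

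The projection $P_1=F_1\to F''$ extends successively over all the $P_i$. Indeed, the obstructions are maps $\Sigma^{-1}F_i\to F''$, and these vanish because $F''$ lies in stems $\geq n$. The fibers $P'_i$ of these extensions satisfy $P_i\simeq P'_i\oplus F''$ for $i\geq1$. They form a tower with free modules $F_1/F'',F_2,\dots,F_{\ell-1}$.

Write $y=y'+y''$ with $y'\in N(P'_{\ell-1})$ and $y''\in N(F'')$. Then $f(y'')\in\mm^2$, and $f(y')$ lies in a bracket of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The submodule $\Lambda G+D$ is saturated and contains $\mm^2$, which proves necessity.

Conversely, suppose that $G$ spans $Q(A)$, and let $S\supseteq G$ be saturated with $S=\bigcap_j(S+\mm^j)$. Assume inductively that $S=\mm$ in stems $<n$. We claim that $D_\ell\subseteq S+\mm^2$ in stem $n$, by induction on $\ell$. The case $\ell=2$ is clear. For $\ell\geq3$, Lemma \ref{lower} reduces us to a value $u$ of an $\ell$-fold bracket with entries in $S$. This bracket has some value $u'\in S$, and $u-u'\in D_{\ell-1}$ by Proposition \ref{indet}. The claim follows.

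Since $\mm=\Lambda G+D$, we obtain $\mm=S+\mm^2$ in stems $\leq n$. There are no negative stems and $S$ is closed under products, so $\mm^j\subseteq S+\mm^{j+1}$ in stems $\leq n$. Thus $\mm=S+\mm^j$ in stem $n$ for all $j$, and $S=\mm$ there.
\end{proof}

\section{Generation of the surviving classes}\label{gensec}

We now apply the previous section to $A=U_k$, where $k=r-1$. The notations $H$, $N$, $I$ and $\mm$ refer to this ring unless we say otherwise.

\subsection{Koszul conditions and the 1-line}
Theorem A will follow from a cell structure on $J_k$ with all cells in degree $1$. It plays the role of the cell structure on an Eilenberg--Mac Lane spectrum in Cohen's argument.

\begin{prop}\label{linear}
Let $U$ be connective and Koszul, and of finite type if $k=\infty$. There is a linear tower over $A=U_k$ for which $\colim P_i\to A$ is the map $J_k\to A$. Consequently, every element of $\pi A$ of degree $s\geq2$ lies in a linear bracket.
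\end{prop}
\begin{proof}
We build modules $J_k=C_0\to C_1\to\cdots$ such that:
\begin{enumerate}
\item $C_i$ lies in stems $\geq i$;
\item $H(C_i)$ is the quotient of $H(J_k)$ by its part in stems $<i$;
\item $C_i\otimes_AU_1$ lies in degrees $s\geq0$.
\end{enumerate}
These hold for $C_0$. By \eqref{basechange} and the Koszul condition, $H(J_k)$ lies in degree $1$.

Suppose that $C_{i-1}$ has been built. By (1), the part of $H(C_{i-1})$ in stem $i-1$ is $\pi_{i-1,*}C_{i-1}\otimes_{\pi_{0,*}A}R$. Lifting a basis of it gives a map $F_i\to C_{i-1}$, with $F_i$ free on elements of bidegree $(i-1,1)$. Let $C_i$ be the cofiber. It satisfies (2) and (3), and lies in stems $\geq i-1$.

To prove (1), put $M=\pi_{i-1,*}C_i$. By Observation \ref{nak},
\[
M/\tau M=\pi_{i-1,*}(C_i\otimes_AU_1).
\]
This is a module over $\pi_{0,*}U_1$, an algebra that is connected with respect to $s$. It is bounded below by (3), and its tensor product with $R$ vanishes by (2). The graded Nakayama lemma gives $M=\tau M$. If $k$ is finite, then $\tau^k=0$, so $M=0$. If $k=\infty$, the modules $F_1,\dots,F_i$ have finite rank, so $C_i$ is complete, and $M=0$ by Observation \ref{nak}.

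Now put $P_i=\fib(J_k\to C_i)$. The successive cofibers are the $F_i$, and $\colim P_i\simeq J_k$ by (1). Each $H(P_i)$ lies in degree $1$, so $H(f)$ and the connecting maps on $H$ vanish for degree reasons. Thus $P_\bullet$ is a linear tower. An element of degree $s\geq2$ in $\pi A$ lies in $\pi J_k$, so it lifts to some $P_i$. The lift lies in $N(P_i)$, again for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem A]
In a linear bracket $\langle V_1,\dots,V_{\ell-1},W\rangle$ with values in degree $s$, the entries of the $V_i$ have degree $1$ and those of $W$ have degree $s-1$. For the first statement, lift the given element to $\pi U_k$, apply Proposition \ref{linear}, and base change to $U_1$.

For the second, let $S$ be a saturated submodule containing all elements of degree $1$. Let $s\geq2$, and assume that $S$ contains all elements of degree $s-1$. We show by induction on $\ell$ that $S$ contains every $u\in D_\ell^{\mathrm{lin}}$ of degree $s$. This is trivial for $\ell=1$. For $\ell\geq2$, the element $u$ lies in an $\ell$-fold linear bracket, and the entries of that bracket lie in $S$. So the bracket has a value $u'\in S$. By Proposition \ref{indet}, $u-u'$ lies in $D^{\mathrm{lin}}_{\ell-1}$, and hence in $S$. By Proposition \ref{linear}, $S$ therefore contains all elements of degree $s$.
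\end{proof}

\subsection{Indecomposables without a Koszul condition}

\begin{proof}[Proof of Theorem B]
Let $k\geq2$. Reduction to $U_1$ preserves brackets, so it induces a map $Q(U_k)\to Q(U_1)$. This map kills $\tau$, and its image is as stated by the description of $E_{2,k+1}$.

The element $\tau$ is indecomposable in $R[\tau]/\tau^k$ by Theorem \ref{gmthm}, since for that ring the part of $H(I)$ in stem $0$ is $(\tau)/(\tau^2)$. By naturality it is indecomposable in $U_k$.

Now let $u\in\mm$ have decomposable image $\bar u\in\pi U_1$. Subtracting an element $\lambda\tau^j$ with $\lambda\in\Lambda$ and $j\geq1$ if necessary, we obtain $u'\in\pi J_k$ with the same image $\bar u$. By \eqref{basechange}, the map $\pi J_k\to H(J_k)$ is the composite
\[
\pi J_k\to\pi J_1\to\pi(J_1\otimes_{U_1}R).
\]
The module $J_1$ is the fiber of the augmentation of $U_1$, so Theorem \ref{gmthm} for $U_1$ shows that the second map kills $\bar u$. Hence $u'\in N(J_k)$. The map $J_k\to I$ then gives $u'\in N(I)$, and Theorem \ref{gmthm} for $U_k$ shows that $u'$ is decomposable. The powers $\tau^j$ with $j\geq2$ are decomposable too. So the class of $u$ is a multiple of the class of $\tau$, which proves exactness.

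If $U$ is Koszul, then $Q(U_1)$ lies in degree $1$ by Theorem \ref{gmthm}, and no nonzero element of degree $1$ is decomposable by Lemma \ref{hur}. Thus $Q(U_1)=E_2^{1,*}$, which gives the first bullet. The second is Theorem \ref{strong}.
\end{proof}

In many cases the topology in the second bullet can be ignored.

\begin{lem}\label{discrete}
Suppose that $U$ is connective, that $J_1$ lies in degrees $s\geq1$, and that $k$ is finite. Then in each bidegree $\mm^j=0$ for large $j$.
\end{lem}
\begin{proof}
Consider a nonzero product of $j$ elements of $\mm$ with total stem $n$. At most $n$ factors have positive stem, and fewer than $k$ are multiples of $\tau$. The remaining factors have nonzero image in $\pi J_1$ by Observation \ref{nak}, so they have degree at least $1$. Every factor has degree greater than $-k$, since $U_k$ is an extension of the modules $\Sigma^{0,-i}U_1$ for $0\leq i<k$. The degree of the product therefore tends to infinity with $j$.
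\end{proof}

\subsection{Example: the sphere}

\begin{cor}\label{sphere}
Let $2\leq k\leq\infty$. A basis of $Q(U^E_k)$ is given by $\tau$ and arbitrary lifts of the following classes of $E_2$:
\[
\begin{array}{c|c|c}
 & p=2 & p\text{ odd}\\ \hline
E=H\FF_p & h_0,\ h_1,\ h_2,\ h_3 & a_0,\ h_0\\
E=\BP & 2\text{ and classes detecting }\eta,\ \nu,\ \sigma & p,\ \alpha_1
\end{array}
\]
These elements strongly generate the augmentation ideal topologically, and none can be omitted. For $E=H\FF_p$ and finite $k$, no topology is needed.
\end{cor}
\begin{proof}
Let $E=H\FF_p$. The listed classes are permanent cycles. The other generators of the 1-line support nonzero differentials, namely $d_2h_i=h_0h_{i-1}^2$ for $p=2$ and $i\geq4$ \cite{adams}, and $d_2h_i=a_0b_{i-1}$ up to a unit for $p$ odd and $i\geq1$ \cite{liu}. Now apply Theorem B, Theorem \ref{strong} and Lemma \ref{discrete}.

Let $E=\BP$. The listed classes are again permanent cycles, so it suffices to show that they form a basis of $Q(C)$, where $C$ is the cobar complex. In degree $0$ the augmentation ideal is $p\ZZ_{(p)}$. This is all of its stem $0$, so it contributes $\FF_p\{p\}$ to $Q(C)$ by Theorem \ref{gmthm}.

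Let $C^+\subseteq C$ be the cochains of positive degree. As a graded $C$-module, $C^+$ is free on the nonconstant monomials in $t_1,t_2,\dots$, placed in degree $1$. Ordering them by internal degree gives a cell structure. Hence $H(C^+)$ is the augmentation ideal of $\mathcal P=\FF_p[t_1,t_2,\dots]$, placed in degree $1$. Every class of positive degree lifts to $C^+$, and $C^+$ maps to the augmentation ideal of $C$. By Theorem \ref{gmthm}, all classes of degree $\geq2$ are decomposable, and so is the kernel of the reduction map $E_2^{1,*}\to\Ext^1_{\mathcal P}(\FF_p,\FF_p)$.

A class with nonzero reduction is indecomposable, by naturality and Lemma \ref{hur} for the cobar complex of $\mathcal P$. Finally, $\Ext^1_{\mathcal P}(\FF_p,\FF_p)$ injects into the Adams 1-line. The image there of the Adams--Novikov 1-line is spanned by $h_1,h_2,h_3$ for $p=2$, and by $h_0$ for $p$ odd \cite[Theorem 5.2.8]{ravenel}.
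\end{proof}

\section{Generation without connectivity}\label{nonsec}

In this section we prove Theorem C. The method is to descend cell modules and their maps along $B\to U_k$, in the spirit of Schwede's rigidity arguments \cite{schwede}. Linear towers over $U_k$ need no longer account for all of its homotopy, so we use cell modules over $U_1$ instead. Each cell over $U_1$ becomes two cells over $U$, whose degrees differ by $2$. This is the source of the number $3$.

\subsection{Generation in degrees at most three}
Let $\mathcal V$ be the class of $U_1$-modules built from finitely many cells of degree $0$. Thus $\mathcal V$ is obtained from the zero module by repeatedly taking cofibers of maps out of modules $\Sigma^{n,1}U_1$. We first prove a familiar consequence of the $K(\pi,1)$ condition; compare \cite[Section 1]{pos}.

\begin{lem}\label{yoneda}
Let $U$ be Koszul, let $X\in\mathcal V$, and let $y\in\pi X$ have degree $s\geq1$. As a map from $U_1$ to $X$, the element $y$ is a composite of $s$ maps of degree $1$ between objects of $\mathcal V$.
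\end{lem}
\begin{proof}
In this proof $H$ refers to the ring $U_1$. Repeatedly attach cells to $X$ to kill all homotopy of degree $1$, and let $X_\infty$ be the colimit. Its cells have degree $0$. So $H(X_\infty)$ lies in degree $0$, while $\pi X_\infty$ lies in degrees $\geq0$ and vanishes in degree $1$.

By Lemma \ref{hur}, $\pi_{*,0}X_\infty$ injects into $H(X_\infty)$. Projecting $X_\infty\otimes_{U_1}R$ onto the corresponding summand gives a map $X_\infty\to L$ that is an isomorphism in degree $0$, where $L$ is a sum of modules $\Sigma^{n,0}R$. Its fiber $Z$ lies in degrees $\geq2$. The Koszul condition puts $H(L)$ in degree $0$, so $H(Z)$ lies in degrees $0$ and $1$. By Lemma \ref{hur}, $Z$ has no lowest nonzero degree, so $Z=0$.

It follows that $y$ lifts to the fiber of $X\to X_\infty$, which is built from cells of degree $1$. By compactness and Lemma \ref{finite}, $y$ lifts to a finite such module, which is $\Sigma^{-1}X'$ for some $X'\in\mathcal V$. This writes $y$ as an element of $\pi X'$ of degree $s-1$, followed by a map of degree $1$ from $X'$ to $X$. Induction on $s$ completes the proof.
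\end{proof}

\begin{proof}[Proof of the bound $3$ in Theorem C]
Put $A=U_k$, and let $C$ be the cofiber of $B\to A$, a $B$-bimodule. Then $\pi C=\pi A/\pi B$ lies in degrees $\geq4$.

Let $\mathcal B$ be the class of finite cell $B$-modules with cells in degrees $0$ and $-2$. For $Y,Y'\in\mathcal B$, the group of maps of degree $s$ from $Y$ to $Y'\otimes_BC$ is built from the groups $\pi C$ in degrees $s-2$, $s$ and $s+2$. It vanishes for $s\leq1$. The cofiber sequence $Y'\to Y'\otimes_BA\to Y'\otimes_BC$ then shows:
\begin{equation}\label{descend}
\text{every $A$-linear map of degree $\leq1$ from $Y\otimes_BA$ to $Y'\otimes_BA$ descends to $B$.}
\end{equation}

Let $T=-\otimes_UA$, regarded as a functor from $U_1$-modules to $A$-modules. The element $\tau$ has degree $-1$, so it lies in $\pi B$. Its cofiber $B/\tau$ belongs to $\mathcal B$, and
\[
TU_1\simeq A/\tau\simeq(B/\tau)\otimes_BA.
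\]
By \eqref{descend} and induction on the number of cells, $TX$ descends to an object of $\mathcal B$ for every $X\in\mathcal V$. An element $x\in E_2$ is a self-map of $U_1$. By Lemma \ref{yoneda} and \eqref{descend}, the self-map $Tx$ of $A/\tau$ descends to $B/\tau$.

The maps $Tx$ make $\pi(A/\tau)=\pi(U_1\otimes_UA)$ into a left $E_2$-module. If $k=\infty$, it is generated by $1$. If $k$ is finite, then $U_1\otimes_UA$ is the cofiber of the null map $\tau^k$ of left $U_1$-modules, so it has generators in degrees $0$ and $-k-1$. Write $C/\tau=(B/\tau)\otimes_BC$, which lies in degrees $\geq2$. The exact sequence
\[
\pi(B/\tau)\to\pi(A/\tau)\to\pi(C/\tau)
\]
shows that these generators come from $B/\tau$. Since each $Tx$ descends, the first map is onto and the second is zero.

Consequently the composite $\pi A\to\pi C\to\pi(C/\tau)$ is zero. Its first map is onto, so $\pi C=\tau\pi C$. Equivalently,
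\[
\pi A=\pi B+\tau^j\pi A\qquad\text{for all }j\geq1.
\]
Taking $j=1$ shows that $\pi B$ maps onto $E_{2,k+1}$. For finite $k$, taking $j=k$ shows that $\pi B=\pi A$.
\end{proof}

\begin{proof}[Proof of the bound $1$ in Theorem C]
Keep the notation, and suppose that $C$ lies in degrees $\geq m$, where $m\geq2$. By induction on $m$, it suffices to show that each $u\in\pi A$ of degree $m$ comes from $B$. By Proposition \ref{linear}, we have $u=f(y)$ for a finite linear tower $P_\bullet$ and some $y\in\pi P_h$.

If $Y$ is a finite cell $B$-module with cells in degree $1$, then $Y\otimes_BC$ lies in degrees $>m$. So $\pi Y\to\pi(Y\otimes_BA)$ is onto in degrees $\leq m$. The cells of $P_h$ are attached along elements of degree $2$, so inductively $P_h\simeq Y\otimes_BA$ for such a $Y$, and $y$ comes from $\pi Y$. The map $f$ also descends, since $C$ vanishes in degree $1$ and hence every map $Y\to C$ is null. Thus $u\in\pi B$.
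\end{proof}

\subsection{Example: the bound is sharp}
Let $R$ be any field. Let $E=R\langle x,z\rangle$ be the free algebra on $x$ of bidegree $(0,1)$ and $z$ of bidegree $(-1,1)$, with signs determined by the stem. Write $E^j$ for the span of the words of length $j$. Put $w=xz$, and define a derivation $\delta$ of bidegree $(-1,2)$ by
\[
\delta x=wx-xw,\qquad\delta z=wz.
\]
Then $\delta w=w^2$, from which $\delta^2x=\delta^2z=0$ follows. Let $U=E[\tau]$ with differential $\tau\delta$. This is a filtered differential graded algebra, and $U_1=E$ is free with zero differential, so $U$ is Koszul. Its spectral sequence has $E_2=E$ and $d_2=\delta$.

\begin{lem}\label{kernel}
The map $\delta$ is injective on $E^1$ and on $E^2$, and its kernel on $E^3$ is $\delta E^1$.
\end{lem}
\begin{proof}
Injectivity on $E^1$ is clear. The subspace $xE$ is preserved by $\delta$, and $\delta(zg)\equiv-z\,\delta g$ modulo $xE$. So if $\delta$ is injective on $E^j$, its kernel on $E^{j+1}$ lies in $xE^j$. It remains to inspect the words beginning with $x$:
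\[
\delta(x^j)=wx^j-x^jw,\qquad\delta(xz)=w^2,\qquad\delta(xzx)=\delta(x^2z)=wxw,\qquad\delta(xz^2)=0.
\]
There is no kernel in length $2$. In length $3$ the kernel is spanned by $xzx-x^2z=\delta x$ and $xz^2=\delta z$.
\end{proof}

For every $r\geq3$, the group $E_{2,r}$ thus vanishes in degrees $1$ and $2$, but contains $xz^2$. Note also that the ideal $(\tau)$ of the subalgebra $R[\tau]/\tau^k$ is saturated in $\pi U_k$, since the augmentation carries any defining system into that subalgebra. So $\tau$ does not strongly generate, although it spans $Q(U_k)$ by Theorem B.

\begin{proof}[Proof of sharpness in Theorem C]
Let $2\leq k\leq\infty$. Inside $U_k=E[\tau]/\tau^k$, let $B$ be the sum of the subspaces $\tau^jE^m$ with $m\leq2j$. The quantity $m-2j$ is additive under products and is preserved by the differential. So $B$ is a subalgebra and, as a complex, a direct summand. In particular, $\pi B\to\pi U_k$ is injective.

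The subspace $\tau^jE^m$ has degree $m-j$, so the part of the complementary summand in degrees $\leq2$ is $E^1\oplus E^2\oplus\tau E^3$. For $k\geq3$, Lemma \ref{kernel} shows that it carries no homology. For $k=2$ its homology is $\tau(E^3/\delta E^1)$. In that case we enlarge $B$ by $\tau$ times a complement of $\delta E^1$ in $E^3$. The result is still a subalgebra, because $\tau^2=0$, and it still injects on homology.

In every case $\pi B\to\pi U_k$ is injective, and is onto in degrees $s\leq2$. But the image of $\pi B$ in $E_2$ is $R$, which does not contain the permanent cycle $xz^2$.
\end{proof}

\end{document}
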